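\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fz}{\mathfrak z}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Fano manifolds from the Tits construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain three infinite series of locally rigid prime Fano manifolds, and five exceptional ones, as free quotients of generalized Grassmannians by $PGL_2$ or $PGL_3$. Their automorphism groups are orthogonal, symplectic, or of type $F_4$ or $G_2$. They are all compactifications of affine space, and none is homogeneous. We determine the quasi-homogeneous ones, which include two infinite series and two $F_4$-varieties of dimensions $39$ and $47$. Conversely, every free quotient of a generalized Grassmannian by a simple group of rank one is homogeneous, or a Kronecker moduli space, or in our list.
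\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection*{Rigid prime Fano manifolds}
A complex Fano manifold $X$ is \emph{prime} if its Picard number is one. It is \emph{locally rigid} if $H^1(X,TX)=0$, and \emph{quasi-homogeneous} if $Aut(X)$ has an open orbit. The generalized Grassmannians $G/P$ have all three properties, and they are the ambient spaces for much of the known classification of Fano manifolds. Frassineti and Manivel \cite{FM} ask for more varieties that could serve this purpose. From the spin representations of $Spin_n$ they obtain a finite list, which stops at $n=14$ because prehomogeneity fails afterwards.

Infinite series are scarce. Apart from the $G/P$, those we know are the horospherical series \cite{PP}, the varieties defined by a pencil of skew-symmetric forms in odd dimension (see \cite{BFM} for the case of $G(2,2n+1)$), and the Kronecker moduli spaces. In this paper we add three series. They are obtained as quotients rather than zero loci, so no prehomogeneity is needed.

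\subsection*{Quotients of homogeneous spaces}
Let $Y=G/P\subset\PP(V_\omega)$ be a generalized Grassmannian, where $G=Aut^0(Y)$. Let $L$ be the ample generator of its Picard group and $\iota_Y$ its index. For a semisimple subgroup $H\subset G$, consider the GIT quotient
$$\pi:Y^{ss}\longrightarrow X=Y\git H.$$
It is usually singular. Sepp\"anen and Tsanov \cite{ST} studied quotients of this kind, for complete flag varieties and a principal $SL_2$, as examples of Mori dream spaces.

The classical smooth examples are the \emph{Kronecker moduli spaces}
$$G(b,V\otimes\CC^a)\git PGL_a,\qquad \gcd(a,b)=1.$$
They were studied by Drezet \cite{Dre}, and they are prime Fano manifolds \cite[Corollary 5.2]{FRS}. We will see that for $a=2,3$, the smoothness of a quotient by $H=PGL_a$ follows from two conditions that make sense in any type:
\begin{equation}\label{c1}
\fg=\fz\oplus(\fh\otimes C),\quad\text{where $H$ acts trivially on $\fz$ and $C$,}
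\end{equation}
\begin{equation}\label{c2}
\text{the center of $SL_a$ acts nontrivially on $V_\omega$.}
\end{equation}
Here $\fz$ is the Lie algebra of the connected centralizer $Z$ of $H$, which acts on $X$.

\subsection*{Local rigidity}
When $H$ acts freely on $Y^{ss}$, there is an exact sequence on this open set
\begin{equation}\label{euler}
0\longrightarrow\fh\otimes\cO\longrightarrow TY\longrightarrow\pi^*TX\longrightarrow0.
\end{equation}
To use it we must compare cohomology on $Y^{ss}$ and on $Y$. We do this with Teleman's theorem, as was done for quiver moduli in \cite{BBFPR}.

Recall from \cite[\S\S12--13]{Kir} that the unstable locus is a union of smooth strata $H\times_{P(\lambda)}F^+$. Here $\lambda$ is a dominant one-parameter subgroup of $H$, the variety $F$ is open in a component of $Y^\lambda$, and $F^+$ is the set of $y$ such that $\lim_{t\to0}\lambda(t)y\in F$. The \emph{weight} of a fixed point will always mean the weight of the corresponding line of $V_\omega$. At $z\in F$ the weight of $\lambda$ is positive, and $\lambda$ is optimal for $z$ in the sense of Kempf. The normal space to the stratum at $z$ is $(T_zY)_{<0}/\fh_{<0}$. Let $\eta$ be the sum of the absolute values of the weights of $\lambda$ on this space.

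The quantization theorem (\cite{Tel}, \cite[Theorem 3.29]{HL}) implies the following. Let $E$ be an $H$-equivariant vector bundle on $Y$. Suppose that for every stratum, the weights of $\lambda$ on $E_{|F}$ have absolute value less than $\eta$. Then
\begin{equation}\label{tel}
H^q(Y,E)^H\simeq H^q(Y^{ss},E)^H\qquad\text{for all }q.
\end{equation}

\subsection*{The Tits construction}
For $a=2$, Tits \cite{Tits} showed that condition (\ref{c1}) amounts to a structure of simple Jordan algebra on $C$. We use three kinds of Jordan algebras, and one example with $a=3$. We write $\OO$ for the complex octonions and $J$ for the algebra of $3\times3$ Hermitian matrices over $\OO$.
$$\begin{array}{ccccl}
\fg&a&\fz&C&\\[2pt]
\fsp(V\otimes\CC^2)&2&\fso(V)&S^2V&V\text{ quadratic of dimension }m\\
\fso(V\otimes\CC^2)&2&\fsp(V)&\wedge^2V&V\text{ symplectic of dimension }2m\\
\fe_7&2&\ff_4&J&\\
\fe_6&3&\fg_2&\OO&
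\end{array}$$
\begin{center}\small Table 1. Pairs satisfying condition (\ref{c1})\end{center}

\medskip
In the last line, $SL_3$ acts on $J$ by $x\mapsto gxg^t$, and $G_2$ acts on the entries of $x$.

Condition (\ref{c2}) is easy to check. On the symplectic Grassmannian $IG(b,2m)$, and on the orthogonal Grassmannian $OG(b,4m)$ with $b\le2m-2$, it means that $b$ is odd. On the two half-spin representations, $-1\in SL_2$ acts by $(-1)^m$ and $(-1)^{m-1}$. The first sign belongs to the family that contains the spaces $V\otimes\ell$, for $\ell\subset\CC^2$ a line. So exactly one spinor variety satisfies (\ref{c2}), and we denote it by $OG(2m,4m)_{odd}$. In $\fe_7$ the coroot of $H$ has coordinates $(2,3,4,6,5,4,3)$ on the simple coroots, which selects the nodes $2,5,7$ in Bourbaki's numbering. In $\fe_6$ the condition holds for $V_{\omega_1}=J$ and $V_{\omega_3}=\wedge^2J$.

\subsection*{Results I: New rigid Fano manifolds}
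Table 2 lists the varieties $Y$ that we consider. It gives the dimension $d_X$, the index $\iota_X=\iota_Y/a$ and the vector fields of $X=Y\git H$.
$$\begin{array}{llccc}
Y&&d_X&\iota_X&H^0(TX)\\[3pt]
IG(b,2m)&b\text{ odd},\ 3\le b\le m&\frac{b(4m-3b+1)}2-3&m-\frac{b-1}2&\fso_m\\[3pt]
OG(b,4m)&b\text{ odd},\ 3\le b\le2m-3&\frac{b(8m-3b-1)}2-3&2m-\frac{b+1}2&\fsp_{2m}\\[3pt]
OG(2m,4m)_{odd}&m\ge3&m(2m-1)-3&2m-1&\fsp_{2m}\\[2pt]
E_7/P_7&&24&9&\ff_4\\
E_7/P_2&&39&7&\ff_4\\
E_7/P_5&&47&5&\ff_4\\
E_6/P_1&&8&4&\fg_2\\
E_6/P_3&&17&3&\fg_2
\end{array}$$
\begin{center}\small Table 2. The quotients $X=Y\git H$\end{center}

\medskip
The quotient of $IG(3,6)$ is the quintic del Pezzo threefold. The quotients of $OG(6,12)_{odd}$ and $E_7/P_7$ have the invariants of the varieties of reductions of Iliev and Manivel \cite{IM}, and the quotient of $E_6/P_1$ has those of the Cayley Grassmannian \cite{Man}. We do not count these four as new. To our knowledge the others are. The last two columns show that no two entries are isomorphic.

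\medskip\noindent{\bf Theorem A.} {\it Every variety $X$ of Table 2 is a locally rigid prime Fano manifold with the stated invariants. It is a compactification of affine space, and it is not homogeneous.}

\medskip\noindent{\bf Theorem B.} {\it The quasi-homogeneous ones are exactly the quotients of:
\begin{enumerate}
\item[(i)] $OG(3,4m)$ for $m\ge3$, with generic stabilizer locally isomorphic to $SL_2\times Sp_{2m-6}$;
\item[(ii)] $OG(2m,4m)_{odd}$ for even $m\ge4$, with generic stabilizer locally isomorphic to $GL_2\ltimes S^{2m-2}\CC^2$;
\item[(iii)] $E_7/P_2$ and $E_7/P_5$;
\item[(iv)] $IG(3,6)$, $OG(6,12)_{odd}$, $E_7/P_7$ and $E_6/P_1$.
\end{enumerate}}

\medskip
Smoothness, rigidity and the existence of an affine cell are proved for all cases at once, in Propositions \ref{free}, \ref{rigid} and \ref{cell}. Proposition \ref{betti} gives the Betti numbers when $a=2$. Theorem B is then proved one case at a time, by exhibiting points with small stabilizers.

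\subsection*{Results II: A classification}
For groups of rank one, the construction has nothing more to give. This is proved in the last section.

\medskip\noindent{\bf Theorem C.} {\it Let $Y$ be any generalized Grassmannian, and $H\subset Aut(Y)$ a subgroup isomorphic to $SL_2$ or $PGL_2$. Suppose that $Y^{ss}$ is nonempty and that $H$ acts freely on it. Then $Y\git H$ is homogeneous, or a Kronecker moduli space, or belongs to Table 2.}

\medskip
We leave open the same question for subgroups of higher rank.

\section{Proofs}

In this section $Y$ belongs to Table 2, and $T$ is the diagonal torus of $H$. At a $T$-fixed point, the tangent space of $Y$ is a quotient of $\fg$. By (\ref{c1}), \emph{its nonzero weights are roots of $H$.}

\begin{prop}\label{free}
The group $H$ acts freely on $Y^{ss}$, with closed orbits.
\end{prop}

\begin{proof}
The closure of any orbit in $Y^{ss}$ contains a closed orbit, so it is enough to show that closed orbits are free. Let $y$ have a closed orbit. Its stabilizer is reductive. If it is nontrivial, we may suppose after conjugation that it contains some $t\ne1$ in $T$.

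Let $S\subset T$ be the subtorus of matrices whose diagonal entries coincide wherever those of $t$ do. A root is trivial on $t$ if and only if it is trivial on $S$. The component $F$ of $Y^t$ through $y$ is smooth and projective, so it contains a $T$-fixed point $y_0$. The torus $S$ acts trivially on $T_{y_0}F=(T_{y_0}Y)^t$, hence on $F$. In particular $S$ fixes $y$.

The preimage of $S$ in $SL_a$ is defined by an equation $s_1^{n_1}\cdots s_k^{n_k}=1$, with $k\ge2$ and $\sum n_i=a$. Since $a$ is prime, the $n_i$ have no common divisor, so this preimage is a torus. It fixes the semistable point $y$, hence acts trivially on the line $y\subset V_\omega$. But it contains the center of $SL_a$, which contradicts (\ref{c2}).
\end{proof}

\begin{lemma}\label{eta}
Let $\alpha_0$ be the highest root of $H$. For every unstable stratum, $\eta>\langle\alpha_0,\lambda\rangle$. In particular, the unstable locus has codimension at least two.
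\end{lemma}

\begin{proof}
The normal weights have absolute value at most $\langle\alpha_0,\lambda\rangle$, so the first claim implies the second. The first claim is unchanged if we rescale $\lambda$.

Let $w>0$ be the weight of $\lambda$ at $z\in F$, and let $p$ be the sum of its positive weights on $T_zY$. Since $\det TY=L^{\iota_Y}$, the sum of all its weights on $T_zY$ is $-\iota_Yw$. Therefore
$$\eta=\iota_Yw+p-\sum_{\alpha>0}\langle\alpha,\lambda\rangle,$$
where the sum runs over the positive roots of $H$.

Suppose first that $\lambda$ is a fundamental coweight. Then $\langle\alpha_0,\lambda\rangle=1$, the number $aw$ is a positive integer, and
$$\eta=(\iota_Y/a)(aw)+p-(a-1).$$
This is at least $2$ if $\iota_Y/a\ge a+1$. The only other cases are $IG(3,6)$ and $E_6/P_3$, where $\iota_Y/a=a$. For these we must exclude that $aw=1$ and $p=0$. If $p=0$, then $z$ lies in an extremal fixed component, and $w$ is the largest weight of $\lambda$ on $V_\omega$. For $IG(3,6)$ this weight is $3/2$. On $J$ the weights of $\pm\lambda$ are $4/3,1/3,-2/3$, with multiplicities $1,16,10$. So on $\wedge^2J$ the largest weight is $5/3$ or $4/3$. In each case $aw>1$.

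It remains to treat $a=3$ and $\lambda$ regular. Then $T$ fixes $z$, by the argument of Proposition \ref{free}. Let $\mu$ be the weight of $T$ at $z$. Identify weights and coweights by the invariant form for which $|\alpha_0|^2=2$. By optimality we may take $\lambda=\mu$. Since $|\mu|^2\ge2/3$ and $\iota_Y\ge9$, we get
$$\eta-\langle\alpha_0,\lambda\rangle\ge\iota_Y|\mu|^2-3(\alpha_0,\mu)\ge|\mu|\,(9|\mu|-3\sqrt2)>0.\qedhere$$
\end{proof}

\begin{prop}\label{rigid}
$X$ is a prime Fano manifold of dimension $\dim Y-\dim H$ and index $\iota_Y/a$. Moreover $H^0(X,TX)=\fz$, and $H^q(X,TX)=0$ for $q>0$.
\end{prop}

\begin{proof}
By Lemma \ref{eta}, $Y^{ss}$ is nonempty. By Proposition \ref{free} and Luna's slice theorem, $\pi$ is a principal $H$-bundle. So $X$ is smooth and projective. Since the unstable locus has codimension at least two,
$$Pic(X)=Pic^H(Y^{ss})=Pic^H(Y).$$
The group $H$ has no characters, so (\ref{c2}) shows that this group is freely generated by $L^a$. This line bundle descends to an ample one. By (\ref{euler}) we have $\pi^*K_X=K_Y$, which gives the index.

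The weights of $\lambda$ on $\fh\otimes\cO$ and on $TY$ have absolute value at most $\langle\alpha_0,\lambda\rangle$. By Lemma \ref{eta}, the isomorphism (\ref{tel}) holds for both bundles. The first has no invariant cohomology, because $\fh^H=0$ and $\cO_Y$ has no higher cohomology. Taking invariants in the long exact sequence of (\ref{euler}), we obtain
$$H^q(X,TX)=H^q(Y^{ss},\pi^*TX)^H=H^q(Y,TY)^H.$$
Finally $H^0(Y,TY)=\fg$, and $TY$ has no higher cohomology \cite[\S4.8]{Akh}.
\end{proof}

\noindent{\it Remark.} For $a=2$ the same proof applies to a smooth $H$-stable subvariety $Y'\subset Y$ with $Pic(Y')=\mathbb ZL$ and index at least $6$. It gives $H^q(T(Y'\git H))=H^q(TY')^H$. An example is the spinorial manifold $(OG(3,12),\mathcal S_+)$, which according to \cite{FM} is prime and rigid, of dimension $17$ and index $6$. Its group $SL_6$ contains our $SL_2$, acting on $\CC^2\otimes\CC^3$. The quotient is a rigid prime Fano manifold of dimension $14$ and index $3$.

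\begin{prop}\label{betti}
We have $h^{p,q}(X)=0$ for $p\ne q$. If $a=2$, the polynomial $P_X(t)=\sum b_{2i}(X)t^i$ is
$$P_X(t)=\sum_F\frac{t^{\nu_+(F)}-t^{\nu_-(F)-1}}{1-t^2}\,P_F(t).$$
Here $F$ runs over the components of $Y^T$ of positive weight, and $\nu_\pm(F)$ are the numbers of positive and negative tangent weights along $F$.
\end{prop}

\begin{proof}
The stratification is equivariantly perfect \cite{Kir}. So $H_H^*(Y,\mathbb Q)$ surjects onto $H^*(X,\mathbb Q)$, which proves the first claim. For $a=2$, perfection reads
$$\frac{P_Y}{1-t^2}=P_X+\sum_F\frac{t^{\nu_-(F)-1}P_F}{1-t}.$$
The Weyl group of $H$ exchanges the components of positive and negative weight. So the Bia\l ynicki-Birula decomposition \cite{BB} gives $P_Y=\sum_F(t^{\nu_+(F)}+t^{\nu_-(F)})P_F$, and the formula follows.
\end{proof}

In the classical cases, $F$ parametrizes pairs of mutually orthogonal subspaces of $V$ of given dimensions. Here are the first examples.

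\medskip\noindent{\it Betti numbers:}
$$\begin{array}{ll}
IG(3,6)\git H&(1,1,1,1)\\
IG(3,8)\git H&(1,1,3,4,5,5,4,3,1,1)\\
IG(5,10)\git H&(1,1,2,3,4,5,5,5,4,3,2,1,1)\\
OG(3,12)\git H&(1,1,3,5,8,12,16,20,22,24,22,20,16,12,8,5,3,1,1)
\end{array}$$
The first is a prime Fano threefold of index two with $b_3=0$, hence the quintic del Pezzo threefold.

\begin{prop}\label{cell}
$X$ contains an open subset isomorphic to $\CC^{d_X}$.
\end{prop}

\begin{proof}
Let $T_Z$ be a maximal torus of $Z$. Choose a general one-parameter subgroup of $T_Z$, and let $X_0\subset X$ be its source, that is, the fixed component whose Bia\l ynicki-Birula cell is open. We claim that $\dim X_0\le1$.

Let $y\in Y^{ss}$ lie over a point of $X_0$. Since $H$ acts freely, there is a homomorphism $\phi:T_Z\to H$ such that the torus $S=\{\phi(t)t\}$ fixes $y$. We may suppose that $\phi$ takes values in $T$. The component of $Y^S$ through $y$ is a flag variety of the Levi subgroup $G^S$. In each line of Table 1, the centralizer of $T\times T_Z$ is a maximal torus of $G$. Counting the positive roots of $G^S$, we get
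$$\dim X_0=\dim(T_yY)^S-\dim\fh^S\le\sum_{\alpha>0}\dim C_{\alpha\circ\phi}-\dim\fh^S,$$
where $C_\chi$ denotes a weight space of $T_Z$. All the nonzero weights of $C$ have multiplicity one.

Suppose that $a=3$, so that $\dim C_0=2$. The number of positive roots trivial on $\phi$ is $0$, $1$ or $3$. The right-hand side is then at most $3-2$, $4-4$ or $6-8$, and the claim follows.

Suppose that $a=2$. If $\phi$ is nontrivial, the right-hand side is at most $0$. If $\phi$ were trivial, $y$ would lie in the source of $Y$, since $T_Z$ acts trivially on $\fh$. This source is $H$-stable, and it is a point or a generalized Grassmannian of $G^{T_Z}$. But $C_0$ is spanned by orthogonal idempotents, so all the simple factors of $G^{T_Z}$ have rank one. The source of $Y$ is thus a point or a line, and cannot contain a free $H$-orbit. This proves the claim.

Since $X$ is unirational, $X_0$ is a point or a rational curve. So it contains an open subset isomorphic to $\CC^0$ or $\CC^1$. Over an affine open subset of $X_0$, the open cell is isomorphic to the normal bundle \cite{BB}, and here this bundle is trivial.
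\end{proof}

We now turn to Theorem B. By Proposition \ref{rigid}, $X$ is quasi-homogeneous if and only if $Z\times H$ has an open orbit in $Y$. For $y\in Y^{ss}$, the stabilizer of $\pi(y)$ in $Z$ is isomorphic to the stabilizer of $y$ in $Z\times H$.

\begin{prop}\label{three}
$OG(3,4m)\git H$ is quasi-homogeneous, with generic stabilizer locally isomorphic to $SL_2\times Sp_{2m-6}$.
\end{prop}

\begin{proof}
A three-dimensional subspace $U\subset V\otimes\CC^2$ defines a map $f:U\otimes\CC^2\to V$. The symplectic form of $V$ pulls back to an element of
$$\wedge^2(U\otimes\CC^2)^\vee=S^2U^\vee\oplus(\wedge^2U^\vee\otimes S^2\CC^2).$$
The first component vanishes exactly when $U$ is isotropic. The second is a triple of skew-symmetric forms on $U\simeq\CC^3$, which we write as cross products with three vectors $n_1,n_2,n_3$.

Suppose that these vectors form a basis. The kernel of the form on $U\otimes\CC^2$ consists of the pairs $(x,y)$ such that
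$$n_1\times x+n_2\times y=0,\qquad n_2\times x+n_3\times y=0.$$
The first equation forces $x,y\in\langle n_1,n_2\rangle$, and the second forces $x,y\in\langle n_2,n_3\rangle$. So $x$ and $y$ are multiples of $n_2$, and then the equations give $x=y=0$.

The form is therefore non-degenerate. Since $m\ge3$, it is induced by some embedding $f$, which is unique up to $Sp(V)$ by Witt's theorem. Moreover $GL(U)$ acts transitively on the bases of $\wedge^2U^\vee$, with finite stabilizers. Hence these subspaces $U$ form an open orbit of $Sp(V)$ in $Y$, with connected stabilizer $Sp_{2m-6}$. The stabilizer in $Sp(V)\times H$ is an extension of $H$ by the stabilizer in $Sp(V)$.
\end{proof}

\begin{prop}\label{spinor}
For even $m$, $OG(2m,4m)_{odd}\git H$ is quasi-homogeneous, with generic stabilizer locally isomorphic to $GL_2\ltimes S^{2m-2}\CC^2$.
\end{prop}

\begin{proof}
Let $W=S^{m-1}\CC^2$ and $V=W\oplus W^\vee$. Let $K=S^m\CC^2\subset W\otimes\CC^2$, and let $K^\perp\subset W^\vee\otimes\CC^2$ be its annihilator. In terms of binary forms in $x,y$, the space $K^\perp$ is the kernel of the multiplication map. It consists of the tensors $xp\otimes y-yp\otimes x$ with $\deg p=m-2$, and it contains no tensor of rank one.

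The space $U=K\oplus K^\perp$ is maximal isotropic. It meets $V\otimes\ell$ along the line $\ell^{m-1}\otimes\ell$, so it does not belong to the same family as $V\otimes\ell$. Since $m$ is even, $U$ is a point of $Y$.

The stabilizer of $U$ in $\fsp(V)=S^2W^\vee\oplus\fgl(W)\oplus S^2W$ contains the identity of $W$. So it is the sum of its intersections with the three summands.
\begin{itemize}
\item A map $W\to W^\vee$ that sends $K$ into $K^\perp$ kills every $\ell^{m-1}$. So it is zero.
\item An endomorphism of $W$ that preserves $K$ preserves every line $\ell^{m-1}$. So it is scalar.
\item A form $\psi\in S^2W$ sends $K^\perp$ into $K$ if and only if $\psi(xp,yp')=\psi(yp,xp')$ for all $p,p'$. This says that $\psi$ is a Hankel matrix, that is, $\psi\in S^{2m-2}\CC^2$.
\end{itemize}
The stabilizer thus has dimension $2m$. The $Sp(V)$-orbit of $U$ has dimension $m(2m+1)-2m=\dim Y$, so it is open. In $Sp(V)\times H$, the space $U$ is also fixed by the diagonal action of $SL_2$ on $W$ and $\CC^2$. This gives the stated stabilizer.
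\end{proof}

\begin{prop}\label{small}
The quotients of $IG(3,6)$, $OG(6,12)_{odd}$, $E_7/P_7$ and $E_6/P_1$ are quasi-homogeneous.
\end{prop}

\begin{proof}
In the first three cases, the Jordan algebra $C$ has rank three and is an affine chart of $Y$. The group $Z$ acts on it by automorphisms, and $H$ by M\"obius transformations. A general element of $C$ is conjugate under $Z$ to a diagonal matrix with three distinct eigenvalues. Since $H$ is triply transitive on $\PP^1$, there is an open orbit.

The Cayley plane $E_6/P_1$ is the variety of rank one elements in $\PP(J)$. Let $\xi=(i,j,k)^t$ be the column of the standard quaternion units, and let $x=\xi\bar\xi^t$. This matrix has rank one. Its imaginary part, in $\wedge^2\CC^3\otimes\mathrm{Im}\,\OO$, is an isomorphism of $(\wedge^2\CC^3)^\vee$ onto $\langle i,j,k\rangle$. So the stabilizer of $[x]$ in $G_2\times H$ embeds into the stabilizer $SO_4\subset G_2$ of $\langle i,j,k\rangle$. The orbit of $[x]$ has dimension at least $22-6=16$, and is open.
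\end{proof}

For the two other $E_7$-varieties we use the following facts; see \cite{Jac} for $J$ and $F_4$, and \cite{LM1,LM2} for the geometry. Let $x^\sharp$ be the comatrix of $x\in J$. The variety $E_7/P_7$ is the closure of the image of
$$x\longmapsto[1,x,x^\sharp,\det x]\in\PP(\CC\oplus J\oplus J\oplus\CC).$$
Its planes are parametrized by $E_7/P_5$, and its $\PP^6$'s by $E_7/P_2$. If $\sharp$ vanishes on a subspace $\Lambda\subset J$, then the closure of $x+\Lambda$ is a linear space in $E_7/P_7$, for any $x\in J$. The $F_4$-invariants in $\CC\oplus J\oplus J\oplus\CC$ form the $H$-module $S^3\CC^2$. The equivariant projection onto it sends $x$ to its characteristic polynomial $\det(t-x)$.

\begin{prop}\label{planes}
$(E_7/P_5)\git H$ is quasi-homogeneous under $F_4$.
\end{prop}

\begin{proof}
Let $x=\mathrm{diag}(a_1,a_2,a_3)$, where the $a_i$ are the cube roots of unity. Let $s_i=a_i^{-1}$ and $(r_1,r_2,r_3)=(0,0,1)$. View $M_2(\CC)$ as a quaternion subalgebra of $\OO$, and define $u,v\in J$ by
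$$u_{ij}=1,\qquad v_{ij}=\begin{pmatrix}s_j&r_i-r_j\\0&s_i\end{pmatrix}.$$
For any scalar $c$, the entries of $v+cu$ are $\xi_i\bar\xi_j$, where $\xi_i=\left(\begin{smallmatrix}1&r_i\\0&s_i+c\end{smallmatrix}\right)$. So $\sharp$ vanishes on $\Lambda=\langle u,v\rangle$, and $x+\Lambda$ defines a plane $\Pi\subset E_7/P_7$. For $y\in\Lambda$ we have
$$\det(t-x-y)=(t^3-1)-\sum_iy_{ii}\,\frac{t^3-1}{t-a_i}.$$
Hence $\Pi$ projects isomorphically onto the plane $\langle t^3-1,t^2,t\rangle$ of $\PP(S^3\CC^2)$. This plane meets the twisted cubic of cubes in three distinct points, so its stabilizer in $H$ is finite.

An element $g\in F_4$ that preserves $\Pi$ acts trivially on its projection, so it fixes $x$, $u$ and $v$. Since $x$ and $u$ generate the subalgebra of complex symmetric matrices, $g$ belongs to $G_2=Aut(\OO)$. Since $g$ fixes the entries of $v$, it fixes the upper triangular matrices of $M_2(\CC)$. The stabilizer in $G_2$ of the idempotent $E_{11}$ is $SL_3$, and $E_{12}$ is a nonzero vector in a three-dimensional irreducible module for this group. So the stabilizer of $\Pi$ in $F_4\times H$ has dimension $8-3=5$. Its orbit has dimension $55-5=50$, and is open.
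\end{proof}

\begin{prop}\label{six}
$(E_7/P_2)\git H$ is quasi-homogeneous under $F_4$.
\end{prop}

\begin{proof}
Write $J=\langle e_1,e_2,e_3\rangle\oplus J_{23}\oplus J_{12}\oplus J_{13}$, where the $e_i$ are the diagonal idempotents. The nonzero weights of $J$ are the short roots of $F_4$. Those of $J_{23}$ are the $\pm\epsilon_i$, and those of $J_{12}$ and $J_{13}$ are the two classes of half-spin weights $\frac12\sum\pm\epsilon_i$. A root vector $X_\alpha$ maps the line of weight $\beta$ onto the line of weight $\alpha+\beta$, whenever both are short roots. If $\alpha$ is a weight of $J_{ij}$, then $X_\alpha$ kills neither $e_i$ nor $e_j$, it kills the third idempotent, and it maps the line of weight $-\alpha$ onto $\CC(e_i-e_j)$.

Grade $J$ and $\ff_4$ by twice the coefficient of $\epsilon_1$. The pieces $J^{-2},\dots,J^2$ have dimensions $1,8,9,8,1$. Consider the six-dimensional space
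$$\Lambda=\CC e_2\oplus J_{12}^1\oplus J^2.$$
The map $\sharp$ vanishes on $\Lambda$, because $J_{12}^1$ and $J^2\subset J_{23}$ are isotropic, and their product has degree three.

The stabilizer $\mathfrak s$ of $\Lambda$ in $\ff_4$ contains the Cartan subalgebra and the $15$ root spaces of positive degree. It also contains the $12$ long root spaces of degree zero, which generate a copy of $\fsl_4$. No other root vector preserves $\Lambda$:
\begin{itemize}
\item the remaining short roots from $J_{23}$ and $J_{12}$ move $e_2$ out of $\Lambda$;
\item those from $J_{13}$ send some vector of $J_{12}^1$ to a weight $\pm\epsilon_i$ with $i>1$;
\item the long roots $-\epsilon_1\pm\epsilon_i$ send $J^2$ to the weight $\pm\epsilon_i$.
\end{itemize}
So the $F_4$-orbit of $\Lambda$ has dimension $21$.

The group $H$ contains the dilations of $J$ and the translations by scalar matrices. Since $\dim E_7/P_2=42=21+\dim J/\Lambda$, it is enough to find $x\in J$ such that
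$$\mathfrak s.x+\CC x+\CC1+\Lambda=J.$$
Take $x=x'+x''$, with $x'\in J^{-2}$ and $x''\in J_{13}^1$ both nonzero. We check that the terms of lowest degree of the elements on the left span each $J^d$. For $d=-2$ we use $x$. For $d=-1$ we apply the roots of degree one. For $d=0$, the roots of degree two give the six nonzero weights and $e_2-e_3$, to which we add $e_2$ and $1$. For $d=1$ we have $J_{12}^1\subset\Lambda$ and $\fsl_4.x=\fsl_4.x''=J_{13}^1$. Finally $J^2\subset\Lambda$.
\end{proof}

\begin{prop}\label{none}
No other variety of Table 2 is quasi-homogeneous.
\end{prop}

\begin{proof}
For $E_6/P_3$ we have $d_X=17>\dim G_2$.

For $OG(2m,4m)_{odd}$ with $m$ odd, $\wedge^2V$ is an affine chart of $Y$. The Pfaffian characteristic polynomial gives a dominant rational map $Y\dashrightarrow\PP(S^m\CC^2)$, which is $Z$-invariant and $H$-equivariant. So the cohomogeneity is at least $m-3$.

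A $b$-dimensional subspace of $V\otimes\CC^2$ is contained in $W\otimes\CC^2$ for some $W$ with $\dim W\le2b$. It is fixed by the subalgebra $\wedge^2W^\perp\subset\fso(V)$, or $S^2W^\perp\subset\fsp(V)$. This gives a lower bound for the cohomogeneity when $\dim V\ge2b$. When $\dim V\le2b$ we use the bound $d_X-\dim Z$, which is a concave function of $m$.

For $IG(b,2m)$ the bound equals $b-3$ at $m=b$, and $(b^2+3b-6)/2$ for all $m\ge2b$. So it is positive unless $b=m=3$. For $OG(b,4m)$ it equals $2b-9$ at $2m=b+3$, and $(b^2-3b-6)/2$ for all $m\ge b$. So it is positive when $b\ge5$.
\end{proof}

This proves Theorem B. To finish the proof of Theorem A, we check that no quasi-homogeneous $X$ is homogeneous. In Proposition \ref{three} the generic stabilizer is reductive, so it is not parabolic. In the other cases $d_X$ exceeds the dimension of every generalized Grassmannian of $Z$.

\section{A converse statement}

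We now prove Theorem C. Let $Y=G/P\subset\PP(V_\omega)$ and $H$ satisfy its hypotheses. Choose a maximal torus and a Borel subgroup of $G$ such that the coroot $h$ of $H$ is dominant. Let $\theta$ be the highest root of $G$, and $\mathcal W$ its Weyl group. For $\mu\in\mathcal W\omega$, let $y_\mu\in Y$ be the fixed point of weight $\mu$.

\begin{prop}\label{height}
We have $\langle\mu,h\rangle\ne0$ for all $\mu\in\mathcal W\omega$, and $\theta(h)=2$.
\end{prop}

\begin{proof}
Consider the moment map of a maximal compact subgroup of $H$ containing the circle $\exp(i\mathbb Rh)$. By the Kempf--Ness theorem, a point of moment zero is semistable. If $y$ is fixed by an element of the circle that is not central in $H$, its moment lies on the axis of the circle. Since the action on $Y^{ss}$ is free, the $h$-component of the moment of $y$ cannot vanish. At $y_\mu$ this component is $\langle\mu,h\rangle$, which proves the first claim.

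Let $\beta_1=\theta,\beta_2,\dots,\beta_r$ be Kostant's cascade of orthogonal roots \cite{Kos}. The longest element of $\mathcal W$ is the product of the reflections $s_{\beta_i}$. It sends $h$ to $-h$, so $h=\frac12\sum\beta_i(h)\beta_i^\vee$. Put
$$c_i=\tfrac12\beta_i(h)\langle\omega,\beta_i^\vee\rangle\ge0.$$
If $\beta_i$ is long, then $c_i\le c_1$, because $h$ and $\omega$ are dominant. A short root occurs in the cascade only in types $B_{2k+1}$ and $G_2$, where it is the short simple root. It is then orthogonal to $\omega$, because $G=Aut^0(Y)$, and so $c_i=0$.

We can thus choose signs successively so that $c=\sum_{i\ge2}\pm c_i$ satisfies $|c|\le c_1$. Applying the corresponding reflections to $\omega$, we find $\mu$ such that
$$\langle\mu,h\rangle=c+c_1\ge0,\qquad\langle s_\theta\mu,h\rangle=c-c_1\le0.$$
So the $h$-component of the moment vanishes somewhere on the invariant curve that joins $y_\mu$ to $y_{s_\theta\mu}$. This curve is fixed pointwise by $\exp(2\pi ih/\theta(h))$. That element must be central in $H$, so $\theta(h)\le2$. Equality holds since $2$ is an eigenvalue of $h$ on $\fh$.
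\end{proof}

\begin{prop}\label{odd}
If $h$ has an odd eigenvalue on $\fg$, then $H$ is the $SL_2$ of a long root, and $Y$ is a Lagrangian Grassmannian or the adjoint variety $G_2/P_2$.
\end{prop}

\begin{proof}
The central element $\sigma=\exp(i\pi h)$ of $H$ is nontrivial, so $Y^\sigma$ contains no semistable point. Its centralizer has Lie algebra $\fg(-2)\oplus\fg(0)\oplus\fg(2)$, for the grading defined by $h$. The top piece $\fg(2)$ is an irreducible $\fg(0)$-module. So it lies in one simple ideal $\fg'$ of this algebra, and $\fg'$ contains $\fh$. Exactly one simple root $\gamma$ of $\fg'$ is nonzero on $h$, and $\gamma(h)=2$.

The orbit $F=G'y_\omega$ is a flag variety of $G'$ contained in $Y^\sigma$, so all its points are unstable. As in \cite{ST}, the Hilbert--Mumford criterion shows that $F$ is covered by the $H$-translates of its Schubert cells $B'y_\mu$ with $\langle\mu,h\rangle>0$. These cells are stable under a Borel subgroup of $H$. So one of them has codimension at most one.

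Let $-\omega^*$ be the lowest weight of $F$; then $\omega^*$ is dominant for $\fg'$. The open cell has weight $-\langle\omega^*,h\rangle\le0$. The cells of codimension one have weights $-\langle\omega^*,h\rangle+\langle\omega^*,\delta^\vee\rangle\delta(h)$, for $\delta$ a simple root of $\fg'$. Therefore
$$2\langle\omega^*,\gamma^\vee\rangle>\langle\omega^*,h\rangle.$$
Now $h$ is a combination of the simple coroots of $\fg'$ with positive integer coefficients. The inequality forces the coefficient of $\gamma^\vee$ to be one. Then $(h,h)=(h,\gamma^\vee)=(\gamma^\vee,\gamma^\vee)$, so $h=\gamma^\vee$. A simple coroot is dominant only in rank one. Hence $\fg'=\fh$ and $h=\theta^\vee$.

By Proposition \ref{height}, no long root is orthogonal to $\omega$. So $G$ has only one long simple root, and this root defines $P$. This leaves the two stated cases.
\end{proof}

\begin{proof}[Proof of Theorem C]
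Suppose first that $h$ has only even eigenvalues on $\fg$, so that (\ref{c1}) holds. Let $\gamma$ be the simple root that defines $P$. The group $\mathcal W$ is generated by $s_\gamma$ and the stabilizer of $\omega$, and $s_\gamma\omega=\omega-\gamma$. So any two elements of $\mathcal W\omega$ are joined by a chain in $\mathcal W\omega$ whose steps are roots. Along such a chain, $\langle\mu,h\rangle$ changes by $0$ or $\pm2$ at each step. It takes both signs and never vanishes, so it is odd. Thus (\ref{c2}) holds.

By \cite{Tits} and the classification of simple Jordan algebras, $(\fg,\fh)$ is one of the following, up to automorphism: a pair from Table 1, the pair $\fsl_2\subset\fsl(V\otimes\CC^2)$, or the standard pair $\fso_3\subset\fso_n$. The second kind gives Kronecker moduli spaces.

For the pairs of Table 1, every $Y$ satisfying (\ref{c2}) appears in Table 2, with two exceptions. One is the quadric in $\PP(V\otimes\CC^2)$, whose quotient is the variety of isotropic planes in $V$. The other is $OG(4,8)_{odd}$, which reduces to the quadric by triality.

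For $\fso_3\subset\fso_n$, condition (\ref{c2}) forces $Y$ to be a spinor variety, and we may take $n$ even. We treat this case together with the Lagrangian Grassmannian of Proposition \ref{odd}. In both, $Y$ parametrizes maximal isotropic subspaces $U$ of an orthogonal sum $A\oplus B$, and $H$ is the connected isometry group of $A$, where $\dim A=3$ or $2$. If $U\cap A\ne0$, then $U$ is fixed by a torus of $H$, so it is not semistable. By Witt's theorem the other subspaces form a single orbit of $Z\times H$. So the quotient is homogeneous.

The last case is $G_2/P_2$. The quotient is then a smooth unirational surface of Picard number one, hence a projective plane.
\end{proof}

\end{document}
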